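\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\VI}{\mathrm{VI}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\begin{document}

\title{Symmetries of quantum Lax equations by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nagoya and Yamada quantized the Lax pair of the sixth Painlev\'e equation and found its B\"acklund transformations, which they verified by direct computation. We give a short and self-contained proof of their theorem. The second-order part of the quantum Lax operator has a generating function which is a product of two first-order operators. The transformations act on one factor at a time, and $\slt$ covariance reduces this action to a few commutators with $x-q$ and its inverse. The argument also gives the symmetries of Euler type for the fifth, fourth, third and second Painlev\'e equations.
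\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Every Painlev\'e equation other than the first carries an affine Weyl group of B\"acklund transformations \cite{O}. Every one of them also governs the isomonodromic deformation of a linear equation, its Lax equation \cite{JM}. Nagoya and Yamada \cite{NY} quantized the Lax equations. They obtained a pair of equations $L\Psi=B\Psi=0$ for a function $\Psi(x,q,t)$, which they also derived from the equations of \cite{BPZ} for two null fields. For example, put $y=\ep_1\partial_x$, $p=\ep_2\partial_q$ and $\ka=\ep_1-\ep_2$. Their operator $L$ for the second Painlev\'e equation, with a parameter $\la$, is given by
\begin{equation*}
2L_{\mathrm{II}}=\Big(y+p-\frac{\ka}{x-q}\Big)(y-p)-t(y-p)-2\big(x^2y+\la x-q^2p-\la q\big).
\end{equation*}

The main theorem of \cite{NY}, Theorem 2.5 there, describes the symmetries in the case of the sixth equation. Besides gauge transformations and changes of variables, there are two symmetries $T$ and $S$ which involve Euler transformations in both $x$ and $q$. Their actions on $L$ are identities between operators of order four and six. The proof in \cite{NY} is a direct computation, based on the symmetry of the quantum Hamiltonian \cite{N1}, \cite{N2}, and it is outlined for one of the identities. We know of no other proof.

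Our proof expands neither identity and does not use the symmetry of the Hamiltonian. The idea can be seen in the formula for $L_{\mathrm{II}}$. The first term is a product of two first-order operators, and the other terms lie in the $\slt$-module generated by the factor $y-p$. The operator for the sixth equation likewise lies in the module generated by the same product and the same factor. It is therefore enough to see how the symmetries act on the two operators
\[
y+p-\frac{\ka}{x-q},\qquad y-p,
\]
and this takes a few lines.

Several ingredients are known. The Euler symmetry of the classical Lax equation is studied in \cite{Nov}, \cite{KS}, \cite{Tak}, and kernel identities for the non-stationary Heun equation and its many-variable versions are given in \cite{LT}. The Heun operator is a quadratic expression in generators of $\slt$ (see \cite{Tur}). It is classical that the Euler transformation and the Euler--Poisson--Darboux operator intertwine actions of $\slt$; for the latter see \cite{M}. Symmetries of hypergeometric equations are derived from Lie algebra covariance in \cite{M}, \cite{D}. A uniform description of the classical Lax equations by polynomials is given in \cite{DIL}. The exchange of $x$ and $q$, which halves our computations, is the usual duality between the two null fields; see \cite{BHS} for a recent study in the case of the second equation. What we add is the factorization, and the fact that the symmetries respect it.

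The plan is as follows. Section 2 states the theorem. Section 3 treats the first-order factors. In section 4 we write the Lax operators in terms of these factors and deduce the theorem.

\begin{re}
We prove every assertion of \cite[Theorem 2.5]{NY}, with the explicit left factors and the additive constants. One printed constant has to be corrected (Remark \ref{re misprint}). For the degenerate equations we obtain the analogues of $T$ and $S$ as a by-product (section \ref{sec deg}). The other transformations listed in \cite{NY} for the degenerate equations, and the case $\mathrm{P}_{\mathrm{III}}^{D_7}$, are not treated here.
\end{re}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetry}

We work in the skew field of fractions $\cK$ of the algebra with generators $x,y,q,p,t,d$, whose only nonzero commutators are
\[
[y,x]=\ep_1,\qquad [p,q]=\ep_2,\qquad [d,t]=1 .
\]
The scalars are the rational functions of central parameters $\ep_1,\ep_2,\al_0,\dots,\al_4$, subject to $\al_0+\al_1+2\al_2+\al_3+\al_4=\ep_2-\ep_1$. We abbreviate
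\[
u=x-q,\quad \ka=\ep_1-\ep_2,\quad \ep=\ep_1+\ep_2,\quad \la=\al_2+\ep_1,\quad m=\la-\ep_2,\quad (t_0,t_3,t_4)=(t,1,0).
\]
The relation among the parameters then reads
\begin{equation}\label{eq sum}
\al_0+\al_1+\al_3+\al_4=\ep-2\la .
\end{equation}

The quantum Hamiltonian is
\[
H^x_\VI(\al)=x(x-1)(x-t)\Big(y-\frac{\al_4-\ep_1}{x}-\frac{\al_3-\ep_1}{x-1}-\frac{\al_0-\ep_2}{x-t}\Big)y+(\al_2+\ep_1)(\al_1+\al_2+\ep_1)x,
\]
and $H^q_\VI(\al)$ is the same expression with $(x,y,\ep_1)$ and $(q,p,\ep_2)$ exchanged. With $\al^+=(\al_0,\al_1,\al_2+\ka,\al_3,\al_4)$, the quantum Lax operators of \cite{NY} are
\begin{align*}
L_\VI(\al)&=H^x_\VI(\al)-H^q_\VI(\al^+)-\frac{\ka}{u}\big(x(x-1)(q-t)y-q(q-1)(x-t)p\big),\\
B_\VI(\al)&=\ep_2H^x_\VI(\al)-\ep_1H^q_\VI(\al^+)-\ka\ep_1\ep_2\,t(t-1)d .
\end{align*}

For $i\ne2$, the reflection $s_i$ sends $(\al_i,\al_2)$ to $(-\al_i,\al_2+\al_i)$ and fixes the other parameters. The diagram automorphisms $\sigma_1,\sigma_2,\sigma_3$ exchange $\al_4$ with $\al_3,\al_1,\al_0$, respectively. We need two further sets of parameters:
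\[
\hat\al_i=-\al_i-m,\quad \tilde\al_i=\al_i+\la\quad(i\neq2),\qquad
\hat\al_2=\al_2+\ka,\quad \tilde\al_2=-\al_2-2\ep_1 .
\]
In \cite{NY}, $\hat\al$ is written $s_0s_1s_3s_4s_2(\al)$.

All the automorphisms of $\cK$ below fix the scalars.

\begin{dfn}[cf.\ \cite{N2}, \cite{NY}]
For a scalar $\be$, put $R^x_{s_1}(\be)=\mathrm{id}$ and
\begin{align*}
&R^x_{s_2}(\be):\ x\mapsto x-\be y^{-1},\\
&R^x_{s_i}(\be):\ y\mapsto y+\frac{\be}{x-t_i},\quad d\mapsto d-\frac{\partial t_i}{\partial t}\,\frac{\be}{\ep_1(x-t_i)}\qquad(i=0,3,4),
\end{align*}
the remaining generators being fixed. Define $R^q_{s_i}(\be)$ likewise, with $q,p,\ep_2$ in place of $x,y,\ep_1$. A \emph{weight} is a pair of scalars $w=(\mu,\nu)$. Its \emph{Euler transformation} is
\[
I_w=R^x_{s_2}(\mu-\ep_1)R^q_{s_2}(\nu-\ep_2).
\]
\end{dfn}

Two weights and two operators play a special role:
\begin{equation*}
v=(\la,\la),\qquad r=(\ep-\la,\la),\qquad D=yp+\frac{\la}{u}(y-p),\qquad D'=D-\frac{\la\ep}{u^2}.
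\end{equation*}
Thus $I_v=R^x_{s_2}(\al_2)R^q_{s_2}(\al_2+\ka)$ and $I_r=R^x_{s_2}(-m)R^q_{s_2}(m)$.

\begin{dfn}[\cite{NY}]
Put $R_{s_i}=R^x_{s_i}(\al_i)R^q_{s_i}(\al_i)$ for $i\ne2$. Let $R_{\sigma_1}$ and $R_{\sigma_3}$ be the changes of variables
\[
(x,q,t)\mapsto(1-x,1-q,1-t),\qquad (x,q,t)\mapsto\Big(\frac{t-x}{t-1},\frac{t-q}{t-1},\frac{t}{t-1}\Big),
\]
acting on $y=\ep_1\partial_x$, $p=\ep_2\partial_q$, $d=\partial_t$ by the chain rule. Let
\[
R_{\sigma_2}:\ (x,q,t)\mapsto\Big(\frac1x,\frac1q,\frac1t\Big),\qquad (y,p,d)\mapsto(-x^2y-\la x,\ -q^2p-\la q,\ -t^2d),
\]
which is the inversion followed by $R^x_{s_4}(\la)R^q_{s_4}(\la)$. Finally, with $G^x=\prod_{i=0,3,4}R^x_{s_i}(\al_i)$ and $\hat G^q=\prod_{i=0,3,4}R^q_{s_i}(\hat\al_i)$, put
\begin{equation}\label{eq TS}
T=(\hat G^q)^{-1}I_r\,G^x,\qquad S=\Ad(D^{-1})\,I_v .
\end{equation}
\end{dfn}

Each $R^x_{s_i}$ commutes with each $R^q_{s_j}$, so $T$ is the automorphism $T_{s_0s_1s_3s_4s_2}$ of \cite{NY}.

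\begin{thm}[{\cite[Theorem 2.5]{NY}}]\label{thm VI}
\textup{(i)} For $s\in\{s_0,s_1,s_3,s_4,\sigma_1,\sigma_2,\sigma_3\}$,
\[
R_s(L_\VI(\al))=c_sL_\VI(s(\al)),\qquad R_s(B_\VI(\al))=c_s\big(B_\VI(s(\al))+f_s\big),
\]
where $c_{s_i}=1$, $c_{\sigma_1}=-1$, $c_{\sigma_2}=1/t$, $c_{\sigma_3}=1/(1-t)$ and
\begin{gather*}
f_{s_0}=-\ka\al_0(\al_4+(t-1)\ep),\quad f_{s_1}=0,\quad f_{s_3}=-\ka\al_3\al_4t,\quad f_{s_4}=-\ka\al_4(\al_0-\ep+\al_3t),\\
f_{\sigma_1}=\ka\la(\al_1+\la),\qquad f_{\sigma_3}=\ka\la(\al_1+\la)t,\\
f_{\sigma_2}=-\ka\la\big(\al_0+\al_1+\al_2-\ep_2+(\al_1+\al_3+\la)t\big).
\end{gather*}

\textup{(ii)} We have
\begin{gather}
(up-m)y\cdot R^x_{s_2}(-m)G^x\big(uL_\VI(\al)\big)=(uy+m)p\cdot R^q_{s_2}(-m)\hat G^q\big(uL_\VI(\hat\al)\big),\label{eq TL}\\
l_T\,T\big(uL_\VI(\al)\big)=uL_\VI(\hat\al),\qquad T(B_\VI(\al))=B_\VI(\hat\al)+f_T,\label{eq TB}
\end{gather}
where $l_T=(\hat G^q)^{-1}\big((uyp+my+mp)^{-1}uyp\big)$ and
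\[
f_T=-\ka\big((\al_2+2\ep_1)(\al_1+\al_2+\al_3+\al_0t)+m(\al_1+\la)t\big).
\]

\textup{(iii)} We have
\begin{gather}
yp\,I_v\big(uL_\VI(\al)\big)D=\big(uyp+(\la-2\ep_2)y+(2\ep_1-\la)p\big)D'L_\VI(\tilde\al),\label{eq SL}\\
S\big(B_\VI(\al)+f_S\big)=B_\VI(\tilde\al)-D^{-1}\frac{2\la\ep_1\ep_2}{u^2}L_\VI(\tilde\al),\label{eq SB}
\end{gather}
where $f_S=\ka\la\big(\al_1+\al_3+\la+(\al_0+\al_1+\al_2-\ep_2)t\big)$.
\end{thm}

\begin{re}\label{re misprint}
In the arXiv version of \cite{NY}, the first factor in $f_T$ is printed as $\al_2+\ep_1$. Part (i) already shows that this is a misprint. For $m=0$ we have $T=R_{s_0}R_{s_1}R_{s_3}R_{s_4}$, so (i) gives $f_T=-\ka\ep(\al_0(t-1)-\al_4)$. The factor must therefore reduce to $\ep$ at $m=0$. This holds for $\al_2+2\ep_1$, whereas $\al_2+\ep_1$ reduces to $\ep_2$.
\end{re}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{First-order factors}

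In this section and in section \ref{sec gen}, $\la$ may be any scalar, and $m=\la-\ep_2$. A \emph{constant} is a rational function of $t$ and the parameters. Polynomials in $x$ have constant coefficients, and $g_n$ is the coefficient of $x^n$ in $g$. The \emph{mirror image} of a formula is obtained by exchanging $(x,y,\ep_1)$ with $(q,p,\ep_2)$, and the two entries of each weight, while keeping $\la$ and the given polynomials. Note that $\ka/u$ is its own mirror image.

\subsection{Covariance}
Put $\delta=(\ep_1,\ep_2)$ and $w^*=2\delta-w$. For a weight $w=(\mu,\nu)$ and a polynomial $g$ of degree at most two, let
\begin{gather*}
J^x_w(g)=g(x)y+\frac\mu2g'(x),\qquad J^q_w(g)=g(q)p+\frac\nu2g'(q),\\
\Delta_w(g)=J^x_w(g)-J^q_w(g),\qquad
\Sigma_w(g)=J^x_w(g)+J^q_w(g)-\ka\Big(\frac{g(x)}{u}-\frac{g'(x)}2\Big).
\end{gather*}
Let $z$ be a central indeterminate, and put $\xi=1-zx$ and $\eta=1-zq=\xi+zu$. \emph{When the argument $g$ is omitted, it is $\xi^2$.} So
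\[
J^x_w=\xi^2y-\mu z\xi,\qquad \Delta_w=J^x_w-J^q_w,\qquad \Sigma_w=J^x_w+J^q_w-\ka\,\xi\eta/u .
\]
Of the diagonal action of $\slt$ we need only the raising operator
\[
E_w=(x^2y+\mu x)/\ep_1+(q^2p+\nu q)/\ep_2 .
\]

\begin{dfn}
An element $Z\in\cK[z]$ has \emph{type} $w\to w'$ if $\partial_zZ=E_{w'}Z-ZE_w$.
\end{dfn}

If $Z$ has type $w\to w'$ and $Z'$ has type $w'\to w''$, then $Z'Z$ has type $w\to w''$. Inverting an element of $\cK$ reverses its type. The defining equation determines each coefficient of $Z$ from the preceding one. Hence
\begin{equation}\label{eq principle}
\text{two elements of the same type which agree at $z=0$ are equal.}
\end{equation}

\begin{prop}\label{prop type}
\textup{(1)} $J^x_w$, $J^q_w$, $\Delta_w$ and $\Sigma_w$ have type $w\to w$, and $u$ has type $w\to w-\delta$.

\textup{(2)} $I_w(J^x_w(g))=J^x_{w^*}(g)$ and $I_w(J^q_w(g))=J^q_{w^*}(g)$. In particular $I_w(E_w)=E_{w^*}$, so $I_w$ turns type $w\to w$ into type $w^*\to w^*$.

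\textup{(3)} The operator $\Theta_w=uyp+\mu p-\nu y$ has type $w\to w+\delta$, and
\begin{equation}\label{eq Theta}
yp\,I_w(u)=\Theta_{w^*},\qquad I_w(u)\,yp=\Theta_{w^*-\delta}.
\end{equation}
\end{prop}

\begin{proof}
(1) We have $[E_w,J^x_w(g)]=J^x_w(x^2g'-2xg)$, and $x^2g'-2xg=\partial_zg$ for $g=\xi^2$. This settles $J^x_w$, and likewise $J^q_w$. For a function $Z$ of $x,q,z$ we have
\[
E_{w-\delta}Z-ZE_w=(x^2\partial_x+q^2\partial_q-x-q)(Z).
\]
The right side is $0$ for $Z=u$, and it is $-x\eta-q\xi=\partial_zZ$ for $Z=\xi\eta$. So $u$ and $\xi\eta$ have type $w\to w-\delta$, and $\xi\eta/u$ has type $w\to w$.

(2) The automorphism $I_w$ fixes $y$ and sends $xy+\mu$ to $xy+\ep_1=yx$. This gives the cases $g=1$ and $g=x$. For $g=x^2$,
\[
I_w\big(x(xy+\mu)\big)=\big(x-(\mu-\ep_1)y^{-1}\big)yx=x^2y+(2\ep_1-\mu)x .
\]

(3) The formulas \eqref{eq Theta} follow from $ypu=uyp+\ep_1p-\ep_2y$. Since $yxy^{-1}=x+\ep_1y^{-1}$, we also have $yp\,I_w(Z)=I_{w-\delta}(Z)\,yp$ for all $Z$. Apply $I_w$ to $E_{w-\delta}u=uE_w$ and multiply by $yp$ on the left. By (2), the result is $E_{w^*+\delta}\Theta_{w^*}=\Theta_{w^*}E_{w^*}$, and $w^*$ is arbitrary.
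\end{proof}

\subsection{Action on the factors}
The following proposition is the heart of the proof.

\begin{prop}\label{prop key}
\textup{(1)} For $r=(\ep-\la,\la)$,
\[
uyp\,I_r(u\Sigma_r)=I_r(u)\,yp\,u\Sigma_{r^*},\qquad I_r(\Delta_r)=\Delta_{r^*}.
\]

\textup{(2)} For $v=(\la,\la)$,
\[
I_v(\Sigma_v)D'=D'\Sigma_{-v},\qquad I_v(\Delta_v)D=D'\Delta_{-v}.
\]

\textup{(3)} We have $I_v(X_v)D=DX_{-v}-2\la\ep_1\ep_2u^{-2}Y_{-v}$ when $(X,Y)$ is one of
\[
(\ep_2J^x+\ep_1J^q,\ 0),\qquad(\ep_2J^x-\ep_1J^q,\ \Delta),\qquad\big(\ep_2(J^x)^2-\ep_1(J^q)^2,\ \Sigma\Delta\big).
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop type}, the elements $uyp\,I_r(u)=u\Theta_{r^*}$ and $I_r(u)yp\,u=\Theta_{r^*-\delta}u$ have type $r^*\to r^*$. The elements $D=u^{-1}\Theta_{-v}$, $u^{-2}$ and $D'$ have type $-v\to v^*$. So the two sides of each identity have the same type, and by \eqref{eq principle} we may put $z=0$. With $y_\pm=y\pm p$ we then have, for every weight,
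\[
\Sigma=y_+-\ka u^{-1},\qquad \Delta=y_-,\qquad [y_+,u]=\ka,\qquad [y_-,u]=\ep .
\]

(1) The second identity is clear. Since $I_r(u)=u+my_+(yp)^{-1}$, the two sides of the first are
\[
uyp\,(uy_+-\ka)+m\,uy_+^2\qquad\text{and}\qquad uyp\,(uy_+-\ka)+m\,y_+(uy_+-\ka).
\]
They agree because $[y_+,u]=\ka$.

(2) We have $D=yp+\la u^{-1}y_-$ and $D'=yp+\la y_-u^{-1}$. Hence $y_-D=D'y_-$, which is the second identity. Moreover $D'u=ypu+\la y_-=I_v(u)yp$ by \eqref{eq Theta}, that is, $I_v(u)^{-1}D'=yp\,u^{-1}$. Therefore
\[
I_v(\Sigma)D'-D'\Sigma=[y_+,D']+\ka(D'-yp)u^{-1}=-\ka\la y_-u^{-2}+\ka\la y_-u^{-2}=0 .
\]

(3) Now $X$ is a polynomial in $y$ and $p$, so $I_v(X)D-DX=\la[X,u^{-1}]y_-$. In the three cases, $[X,u^{-1}]$ equals $0$, $-2\ep_1\ep_2u^{-2}$ and $-2\ep_1\ep_2u^{-2}(y_+-\ka u^{-1})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derivation of the symmetries from the factorization}

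\subsection{General case}\label{sec gen}
For a polynomial $P=P(x)$ of degree at most four, put
\begin{align*}
Q^x_w(P)&=Py^2+\frac{\mu+\ep_1}{2}P'y+\frac{\mu(\mu+\ep_1)}{12}P'',\\
M^x_w(P)&=yPy+\frac{2\mu-\ep}{4}P'y+\frac{\mu(\mu+\ep_1+\ka)}{12}P''-\frac{\ka}{u}\Big(Py+\frac\mu4P'\Big),
\end{align*}
and let $Q^q_w(P)$ and $M^q_w(P)$ be the mirror images. Take $P=\xi^4$, so that $P'=-4z\xi^3$ and $P''=12z^2\xi^2$. Using $\eta=\xi+zu$ we find
\[
(J^x_w)^2=Q^x_w(P),\qquad \xi\eta J^x_w=Py+\frac\mu4P'-u\Big(\frac14P'y+\frac{\mu}{12}P''\Big).
\]
Thus $M^x_w(\xi^4)=(J^x_w-\ka\xi\eta/u)J^x_w$. Since $J^x_w$ commutes with $J^q_w$, we obtain the factorizations
\begin{equation}\label{eq fact}
M^x_w(\xi^4)-M^q_w(\xi^4)=\Sigma_w\Delta_w,\qquad Q^x_w(\xi^4)=(J^x_w)^2,\qquad Q^q_w(\xi^4)=(J^q_w)^2 .
\end{equation}
The coefficients of the powers of $z$ in $\xi^n$ span the polynomials of degree at most $n$. So an identity which is linear in $P$ (or in $g$), and holds for $P=\xi^4$ (or $g=\xi^2$), holds in general.

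\begin{dfn}
Let $P,A,U$ be polynomials of degrees at most $3,2,2$, with $P\neq0$ and $U_2=P_3$, and let $\tau$ be a constant. Put
\[
h^x=yP(x)y-A(x)y+\chi x,\qquad \chi=\la\big((\ep-\la)P_3-A_2\big),
\]
and let $h^q$ be the mirror image. The \emph{Lax operators} of these data are
\begin{equation}\label{eq LB}
L=h^x-h^q-\frac\ka u\big(P(x)y-P(q)p\big),\qquad B=\ep_2h^x-\ep_1h^q-\ka\ep_1\ep_2\cX,
\end{equation}
where $\cX=U(x)\partial_x+U(q)\partial_q+\tau\partial_t$. A \emph{potential} of $A$ is a function $\Phi(x,t)$, with rational partial derivatives, such that
\[
\Phi_x=A/P,\qquad \cX(\Phi)=A_2x+\phi\quad\text{for some constant }\phi .
\]
It defines the gauge transformation $G^x:\ y\mapsto y+\Phi_x,\ d\mapsto d+\Phi_t/\ep_1$, and its mirror image $G^q$.
\end{dfn}

We note that for any rational function $\psi(x)$, the substitution $y\mapsto y+\psi$ gives
\begin{equation}\label{eq gauge}
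h^x\mapsto h^x+2P\psi\,y+\ep_1(P\psi)'+(P\psi-A)\psi .
\end{equation}

To express the Lax operators through the factors, put
\[
\rho=(2\la-\ep)/4,\qquad F=A+\rho P',\qquad V=U-P'/4,
\]
and for any weight $w=(\mu,\nu)$ let
\begin{align*}
\cL^-_w&=M^x_w(P)-M^q_w(P)-\Delta_w(F),\qquad \cL^+_w=M^x_w(P)-M^q_w(P)+\Sigma_w(F),\\
\cB^\pm_w&=\ep_2\big(Q^x_w(P)+J^x_w(\pm F-\ka V)\big)-\ep_1\big(Q^q_w(P)+J^q_w(-F+\ka V)\big)-\ka\ep_1\ep_2\tau d .
\end{align*}
With $y,p,d$ written on the right, $B$ has no constant term, and that of $\cB^\pm_w$ is
\begin{equation}\label{eq gamma}
\gamma^\pm_w=\frac{P_2}{6}\big(\ep_2\mu(\mu+\ep_1)-\ep_1\nu(\nu+\ep_2)\big)+\frac{\ep_2\mu}{2}(\pm F_1-\ka V_1)+\frac{\ep_1\nu}{2}(F_1-\ka V_1).
\end{equation}

\begin{prop}\label{prop form}
We have $L=\cL^-_v$ and $B=\cB^-_v-\gamma^-_v$. If $A$ has a potential, then
\[
G^x(L)=\cL^+_r,\qquad G^x(B)=\cB^+_r-\gamma^+_r+\ep_2(\ep_1A_1-\ka\phi).
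\]
\end{prop}

\begin{proof}
From $F_2=A_2+3\rho P_3$ we get $\chi=\la\big(\frac{2\la+\ep}{4}P_3-F_2\big)$.

The terms of $L$ and $\cL^-_v$ which contain $y$ or $p$ agree, because $\rho P'-F=-A$. As $\deg P\le3$, we have $(P'(x)-P'(q))/u=(P''(x)+P''(q))/2$. So the other terms of $\cL^-_v$ add up to
\[
\frac{\la(2\la+\ep)}{24}\big(P''(x)-P''(q)\big)-\frac\la2\big(F'(x)-F'(q)\big)=\chi u .
\]
This proves $L=\cL^-_v$.

Next, modulo constants,
\begin{equation}\label{eq h}
h^x-\ka U(x)y\equiv Q^x_v(P)+J^x_v(-F-\ka V).
\end{equation}
Indeed, on the right the coefficient of $y$ is $\frac{\la+\ep_1}{2}P'-F-\ka V=\ep_1P'-A-\ka U$. Since $V_2=P_3/4$, the part free of $y$ is $\chi x$ plus a constant. The formula for $B$ follows from \eqref{eq h} and its mirror image.

Put $\Gamma(g)=2g(x)y+\ep_1g'(x)-\ka g(x)/u$. By \eqref{eq gauge}, $G^x(L)=L+\Gamma(A)$. The weights $r$ and $v$ differ only in their first entries, whose sum is $\ep$ and whose difference is $-4\rho$. Hence
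\[
M^x_r(P)-M^x_v(P)=-\rho\,\Gamma(P'),\qquad \Sigma_r(F)+\Delta_v(F)=\Gamma(F).
\]
Adding these, we get $\cL^+_r-\cL^-_v=\Gamma(A)$, so $G^x(L)=\cL^+_r$.

Finally, by \eqref{eq gauge},
\[
G^x(B)=B+\ep_2\big(2A(x)y+\ep A_2x\big)+\ep_2(\ep_1A_1-\ka\phi).
\]
Adding $2A(x)y+\ep A_2x$ to $h^x$ is the same as replacing $(A,\la)$ by $(-A,\ep-\la)$ in it. This replacement turns $F$ into $-F$, so \eqref{eq h} gives the formula for $G^x(B)$.
\end{proof}

We now keep $P,U,\tau$ fixed. A hat or a tilde marks the objects attached to
\[
(\hat A,\hat\la)=(-A-mP',\ \la+\ka),\qquad (\tilde A,\tilde\la)=(A+\la P',\ -\la).
\]
These are chosen so that $\hat F=-F$ and $\tilde F=F$.

\begin{thm}\label{thm gen}
Suppose that $A$ and $\hat A$ have potentials, and define $T$ and $S$ by \eqref{eq TS}. Then \eqref{eq TL}--\eqref{eq SB} hold with $(L,B)$, $(\hat L,\hat B)$, $(\tilde L,\tilde B)$ in place of the operators with parameters $\al$, $\hat\al$, $\tilde\al$, and with
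\[
f_T=-\ka\big(\ep_2\phi-\ep_1\hat\phi+m(A_1+mP_2-\ka U_1)\big),\qquad f_S=\ka\la(A_1+\la P_2-\ep U_1).
\]
\end{thm}

\begin{proof}
\emph{The automorphism $T$.} Multiplying the two identities of Proposition \ref{prop key}\,(1), we see that the first of them also holds with $\Sigma\Delta$ in place of $\Sigma$. By \eqref{eq fact} and linearity,
\begin{equation}\label{eq T0}
uyp\,I_r(u\cL^+_r)=I_r(u)\,yp\,u\cL^+_{r^*}.
\end{equation}
In the same way, Proposition \ref{prop type}\,(2) gives $I_r(\cB^+_r)=\cB^+_{r^*}$.

Taking the mirror image changes the signs of $L$ and $B$. It changes $\cL^+$ and $\cB^+$ into $-\cL^+$ and $-\cB^+$ with $F$ replaced by $-F$. We have $\hat F=-F$ and $(\hat\la,\ep-\hat\la)=r^*$. So the mirror image of Proposition \ref{prop form}, for the data with hats, reads
\[
\hat G^q(\hat L)=\cL^+_{r^*},\qquad \hat G^q(\hat B)=\cB^+_{r^*}-\gamma^+_{r^*}-\ep_1(\ep_2\hat A_1+\ka\hat\phi).
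\]
Thus \eqref{eq T0} says that
\[
uyp\cdot I_rG^x(uL)=(uyp+my+mp)\cdot\hat G^q(u\hat L).
\]
Applying $(\hat G^q)^{-1}$ gives the first identity of \eqref{eq TB}. Applying instead $R^q_{s_2}(-m)$, which sends $u$ to $u-mp^{-1}$, gives \eqref{eq TL}. For $B$ we find
\[
I_rG^x(B)-\hat G^q(\hat B)=\gamma^+_{r^*}-\gamma^+_r+\ep_1\ep_2(A_1+\hat A_1)-\ka(\ep_2\phi-\ep_1\hat\phi).
\]
Here $r=(\ep_1-m,\ep_2+m)$ and $r^*=(\ep_1+m,\ep_2-m)$, so \eqref{eq gamma} gives
\[
\gamma^+_{r^*}-\gamma^+_r=2\ep_1\ep_2mP_2-\ka m(F_1-\ka V_1).
\]
Since $A_1+\hat A_1=-2mP_2$ and $F_1-\ka V_1=A_1+mP_2-\ka U_1$, the total is $f_T$.

\emph{The automorphism $S$.} Proposition \ref{prop key}\,(2) moves $D$ through one factor at a time:
\[
I_v(\Sigma_v\Delta_v)D=I_v(\Sigma_v)D'\Delta_{-v}=D'\Sigma_{-v}\Delta_{-v}.
\]
Combine this with Proposition \ref{prop key}\,(2), (3) and $[d,D]=0$. By \eqref{eq fact} and linearity,
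\begin{equation}\label{eq S0}
I_v(\cL^-_v)D=D'\cL^-_{-v},\qquad I_v(\cB^-_v)D=D\cB^-_{-v}-2\la\ep_1\ep_2u^{-2}\cL^-_{-v}.
\end{equation}
As $\tilde F=F$, Proposition \ref{prop form} gives $\tilde L=\cL^-_{-v}$ and $\tilde B=\cB^-_{-v}-\gamma^-_{-v}$. Multiplying the first identity of \eqref{eq S0} on the left by $yp\,I_v(u)=\Theta_{v^*}$, we obtain \eqref{eq SL}. The second identity is \eqref{eq SB}, with the constant $\gamma^-_v-\gamma^-_{-v}$. This constant is $f_S$, because by \eqref{eq gamma}
\begin{equation}\label{eq gammav}
\gamma^-_{\pm v}=-\tfrac16\ka\la^2P_2\pm\tfrac12\ka\la(F_1-\ep V_1),\qquad \ka\la(F_1-\ep V_1)=f_S .
\end{equation}
\end{proof}

\subsection{$\mathrm{P}_\VI$ case}
Take
\[
P=x(x-1)(x-t),\quad U=x(x-1),\quad \tau=t(t-1),\quad \Phi=\sum_{i=0,3,4}\al_i\log(x-t_i),\quad A=P\Phi_x .
\]
Then $\chi=\la(\al_1+\la)$ by \eqref{eq sum}, and hence
\[
H^x_\VI(\al)=h^x-\ka U(x)y,\qquad H^q_\VI(\al^+)=h^q+\ka U(q)p .
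\]
We also have $U(x)(q-t)=P(x)-uU(x)$ and $U(q)(x-t)=P(q)+uU(q)$. So the operators \eqref{eq LB} are $L_\VI(\al)$ and $B_\VI(\al)$. The function $\Phi$ is a potential, because
\begin{equation}\label{eq log}
\cX\big(\log(x-t_i)\big)=\frac{U(x)-U(t_i)}{x-t_i}=x+t_i-1 .
\end{equation}
The parameters $\hat\al$ and $\tilde\al$ satisfy the same linear relation as $\al$, and they give the data $(\hat A,\hat\la)$ and $(\tilde A,\tilde\la)$. The gauge transformations $G^x$ and $\hat G^q$ are those of section 2.

\begin{proof}[Proof of Theorem \ref{thm VI}]
Parts (ii) and (iii) are Theorem \ref{thm gen}. To evaluate the constants, insert
\begin{gather*}
P_2=-1-t,\qquad U_1=-1,\qquad A_1=-\al_0-\al_4-(\al_3+\al_4)t,\\
\phi=\al_0(t-1)-\al_4,\qquad \hat\phi=-\phi-m(t-2).
\end{gather*}
This gives
\begin{align*}
f_T&=\ka(\ep+m)(\al_0+\al_4+m)-\ka\big(\ep\al_0+m(\ep_1-\al_3-\al_4-m)\big)t,\\
f_S&=\ka\la\big(\ep-\la-\al_0-\al_4-(\la+\al_3+\al_4)t\big).
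\end{align*}
These are the stated values, by \eqref{eq sum} and $\ep+m=\al_2+2\ep_1$. It remains to prove (i).

\emph{The reflections.} The reflection $s_1$ changes neither $A$ nor $\chi$. For the others, let $\{i,j,k\}=\{0,3,4\}$, $\Pi=(x-t_j)(x-t_k)$ and $e=\al_jt_k+\al_kt_j$. By \eqref{eq gauge} and \eqref{eq sum},
\begin{align*}
R_{s_i}(h^x)&=h^x+\al_i\big(2\Pi y+\ep_1\Pi'-(\al_j+\al_k)x+e\big),\\
h^x|_{s_i(\al)}&=h^x+\al_i\big(2\Pi y+(\ep-\al_j-\al_k)x\big).
\end{align*}
The difference is $\al_i(\ka x+e-\ep_1(t_j+t_k))$. Together with its mirror image and \eqref{eq log}, this yields
\begin{align*}
R_{s_i}(L)-L|_{s_i(\al)}&=\ka\al_i\Big(x+q-t_j-t_k-\frac{\Pi(x)-\Pi(q)}{u}\Big)=0,\\
R_{s_i}(B)-B|_{s_i(\al)}&=-\ka\al_i\big(e+\ep(t_i-1)\big)=f_{s_i}.
\end{align*}

\emph{The cases $s=\sigma_1,\sigma_3$.} Here $R_s(x)=c_s(x-x_s)$, with $x_{\sigma_1}=1$ and $x_{\sigma_3}=t$. The map $R_s$ permutes the three factors $x-t_i$ as $s$ permutes the $\al_i$. It multiplies these factors and $u$ by $c_s$, and it divides $y$ and $p$ by $c_s$. Hence
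\[
R_s(h^x)=c_s\big(h^x|_{s(\al)}-\chi x_s\big),
\]
and likewise for $h^q$. Moreover $R_s(\cX)=c_s\cX$, because each new coordinate $\zeta$ satisfies $c_s\cX(\log\zeta)=\zeta-1$, as one sees from \eqref{eq log}. The assertion follows, with $f_s=\ka\chi x_s$.

\emph{The case $s=\sigma_2$.} The map $R_{\sigma_2}$ sends $J^x_v$ to $-(x-z)^2y-\la(x-z)$, and $\xi\eta/u$ to $-(x-z)(q-z)/u$. So it sends each of $Z=J^x_v,J^q_v,\Delta_v,\Sigma_v$ to $-z^2Z|_{z\to1/z}$. It also divides $\tau d$ by $t$. By \eqref{eq fact}, its effect on the other terms of $\cL^-_v$ and $\cB^-_v$ is to replace $P,F,V$ by
\begin{equation}\label{eq inv}
x^4P(1/x),\qquad -x^2F(1/x),\qquad -x^2V(1/x),\qquad\text{with $t\to1/t$}.
\end{equation}
Put $\be_i=\al_i+\rho$. Then $\be_0+\be_1+\be_3+\be_4=0$, and
\[
F=-\be_1x^2+\big(\be_1+\be_3+(\be_0+\be_1)t\big)x+\be_4t,\qquad 4V=x^2+2(t-1)x-t .
\]
So the polynomials \eqref{eq inv} are $P/t$, $F|_{\sigma_2(\al)}/t$ and $V/t$. By Proposition \ref{prop form}, the assertion holds with the constant $\gamma^-_v|_{\sigma_2(\al)}-t\,(\gamma^-_v|_{t\to1/t})$. Compare the middle coefficients in \eqref{eq inv} and use \eqref{eq gammav}. The terms with $P_2$ cancel, and the others give $-t\,(f_S|_{t\to1/t})=f_{\sigma_2}$.
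\end{proof}

\subsection{$\mathrm{P_V}$, $\mathrm{P_{IV}}$, $\mathrm{P_{III}}$ and $\mathrm{P_{II}}$ cases}\label{sec deg}
Theorem \ref{thm gen} does not use the relation \eqref{eq sum}, so it applies to the degenerate equations without any limiting process. With the parameters named as in \cite{NY}, their Lax operators are the operators \eqref{eq LB} for the following data, where $A=P\Phi_x$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|ccc|c|c|}
\hline
 & $P$ & $U$ & $\tau$ & $\Phi$ & $\la$\\ \hline
V & $x(x-1)$ & $0$ & $t$ & $\al_1\log x+\al_3\log(x-1)-tx$ & $\al_2+\ep_1$\\
IV & $x$ & $0$ & $1$ & $\al_1\log x+tx+x^2/2$ & $\al_2+\ep_1$\\
III & $x^2$ & $x$ & $t$ & $2\al_1\log x+x+t/x$ & $\al_2+\ep_1$\\
II & $1/2$ & $0$ & $1$ & $tx+2x^3/3$ & $\al_1+\ep_1$\\ \hline
\end{tabular}
\end{center}
\medskip
In each row, $\Phi$ is a potential of $A$ and $-\Phi-m\log P$ is a potential of $\hat A$. Theorem \ref{thm gen} therefore gives the symmetries $S$ and $T$ in all four cases. The pair $(\hat L,\hat B)$ returns to the tabulated form after a rescaling. This is $t\mapsto-t$ for V, and $(x,q)\mapsto(-x,-q)$ for III and II. For IV it is $(x,q,t)\mapsto\sqrt{-1}\,(x,q,t)$, which produces an overall factor $-\sqrt{-1}$.

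%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BHS}
S.~Banerjee, B.~Haghighat and J.~Sun,
Quantum Langlands correspondence for Painlev\'e II,
[arXiv:2611.13639].

\bibitem{BPZ}
A.~A.~Belavin, A.~M.~Polyakov and A.~B.~Zamolodchikov,
Infinite conformal symmetry in two-dimensional quantum field theory,
{\em Nucl. Phys.} {\bf B241} (1984), 333--380.

\bibitem{D}
J.~Derezi\'nski,
Group-theoretical origin of symmetries of hypergeometric class equations and functions,
[arXiv:1906.03512].

\bibitem{DIL}
J.~Derezi\'nski, A.~Ishkhanyan and A.~Latosi\'nski,
From Heun class equations to Painlev\'e equations,
[arXiv:2007.05698].

\bibitem{JM}
M.~Jimbo and T.~Miwa,
Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II,
{\em Physica D} {\bf 2} (1981), 407--448.

\bibitem{KS}
A.~Ya.~Kazakov and S.~Yu.~Slavyanov,
Euler integral symmetries for a deformed Heun equation and symmetries of the Painlev\'e PVI equation,
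{\em Teoret. Mat. Fiz.} {\bf 155} (2008), 252--264.

\bibitem{LT}
E.~Langmann and K.~Takemura,
Source identity and kernel functions for Inozemtsev-type systems,
[arXiv:1202.3544].

\bibitem{M}
W.~Miller, Jr.,
Symmetries of differential equations. The hypergeometric and Euler--Darboux equations,
{\em SIAM J. Math. Anal.} {\bf 4} (1973), 314--328.

\bibitem{N1}
H.~Nagoya,
A quantization of the sixth Painlev\'e equation,
{\em Adv. Stud. Pure Math.} {\bf 55} (2009), 291--298.

\bibitem{N2}
H.~Nagoya,
Realizations of affine Weyl group symmetries on the quantum Painlev\'e equations by fractional calculus,
{\em Lett. Math. Phys.} {\bf 102} (2012), 297--321.

\bibitem{NY}
H.~Nagoya and Y.~Yamada,
Symmetries of quantum Lax equations for the Painlev\'e equations,
[arXiv:1206.5963].

\bibitem{Nov}
D.~P.~Novikov,
Integral transformation of solutions for a Fuchsian-class equation corresponding to the Okamoto transformation of the Painlev\'e VI equation,
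{\em Theor. Math. Phys.} {\bf 146} (2006), 295--303.

\bibitem{O}
K.~Okamoto,
Studies on the Painlev\'e equations,
I: {\em Ann. Mat. Pura Appl.} (4) {\bf 146} (1987), 337--381;
II: {\em Japan. J. Math.} {\bf 13} (1987), 47--76;
III: {\em Math. Ann.} {\bf 275} (1986), 221--255;
IV: {\em Funkcial. Ekvac.} {\bf 30} (1987), 305--332.

\bibitem{Tak}
K.~Takemura,
Integral representation of solutions to Fuchsian system and Heun's equation,
{\em J. Math. Anal. Appl.} {\bf 342} (2008), 52--69.

\bibitem{Tur}
A.~V.~Turbiner,
The Heun operator as a Hamiltonian,
[arXiv:1603.02053].

\end{thebibliography}
\end{document}
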